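\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{On coexistence of invariant curves of periodic points in outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{intro}

The outer billiard about a smooth strictly convex plane domain, the table, is a map of its exterior: a point moves along a tangent line to the position symmetric with respect to the point of contact. When the table is a disc, each concentric circle is rotated rigidly, and the rotation numbers fill the interval $(0,1/2)$. For a reduced fraction $r=k/n$ in this interval, an {\it $r$-curve} is a closed invariant curve that surrounds the table and consists of $n$-periodic points whose orbits make $k$ turns. We write $n_r=n$ for the period. Discs and ellipses have $r$-curves for all $r$.

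How many of these curves can another table keep? For inner billiards, non-elliptic tables with one such curve were constructed by Innami \cite{Inn} and by Baryshnikov and Zharnitsky \cite{BZh}. Genin and Tabachnikov \cite{GT} proved that, for each single $r$, the nearly circular outer billiards with an $r$-curve depend on functional parameters and form a Hilbert manifold. See \cite{BT,FS,KZ} for later work on one curve. The paper \cite{GT} asks whether a table other than an ellipse can have two such curves, either with different periods, or with one period and different rotation numbers.

Most of the subsequent work on several curves points toward rigidity. In inner and symplectic billiards, infinitely many of them characterize ellipses locally \cite{ADK,Hu,KS,Ts}. Obstructions to preserving two of them along a deformation of the circular inner billiard are studied in \cite{KK}. In the opposite direction, Bialy and Tsodikovich \cite{BTs} realized every finite set of rotation numbers in Minkowski billiards whose norm is defined by the table. Their tables have symmetries of the orders $n_r$, and they show that an outer billiard table with such a symmetry and an $r$-curve is an ellipse.

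\begin{example}
{\rm The difficulty is already visible for $r=1/5$ and $r=2/5$. To first order at the circle, both curves impose the same condition: the support function has no harmonics $5,10,15,\dots$ So the two sets of equations are not transverse, and the cokernel of their linearization is infinite-dimensional. This happens for any two rotation numbers, at the common multiples of the periods. Moreover, the two families of pentagons group the points of the table in different ways, so one faces functional equations rather than differential ones.}
\end{example}

In this paper we extend the existence theorem of \cite{GT} from one prescribed rotation number to arbitrarily many. Let $R\subset(0,1/2)$ be a set of $d$ rational numbers satisfying at least one of the conditions
\begin{equation} \label{hyp}
{\rm (a)}\quad n_r\geq 2d-1\ \ \mbox{for all}\ r\in R;\qquad\qquad {\rm (b)}\quad \sum_{r\in R}\frac1{n_r}\leq\frac16 .
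\end{equation}
We show that {\it there exist real analytic non-elliptic tables, arbitrarily close to the circle and depending on a functional parameter, that have an $r$-curve for every $r\in R$} (see Theorem \ref{main}). Condition (a) holds for every pair of rotation numbers, which answers both parts of the question of \cite{GT} for outer billiards. It also holds for the set of {\it all} rotation numbers $k/n$ with a given period $n$.

The theorem has a centrally symmetric version, and there a restriction on $R$ is necessary: {\it a nearly circular centrally symmetric table with a $1/3$-, a $1/4$- and a $1/6$-curve is an ellipse} (see Theorem \ref{rigid}).

Our tables have rotational symmetry of a large prime order $N$. In Section \ref{formal} we solve the equations in formal series by reducing them modulo $N$, where they describe polygons inscribed in a circle. In Section \ref{linear} we invert the linearized equations in a complex domain, in which orbits with different rotation numbers move apart. Newton's method completes the construction in Section \ref{tables}. We obtain a family of tables; we do not describe all the tables with the given curves, and we do not claim that (\ref{hyp}) is optimal.

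We close the introduction with a problem. An $r$-curve imposes one equation for every $n_r$ harmonics of the table, and this count suggests the following question. {\it Can (\ref{hyp}) be replaced by $\sum 1/n_r<1$? Does some finite set $R$ characterize ellipses among all nearly circular tables, symmetric or not?}

\section{Circumscribed polygons and the area function} \label{area}

A table is described by its support function $p(\theta)$, which is always smooth and $C^2$-close to 1. On the tangent line with normal direction $\theta$ we measure signed distance from the point nearest to the origin; the point of contact has coordinate $p'(\theta)$.

Fix $r=k/n$ and set $\omega=2\pi r$. A circumscribed polygon is given by angles $\theta_j$ with $\theta_{j+n}=\theta_j+2\pi k$. Put $p_j=p(\theta_j)$ and $\delta_j=\theta_{j+1}-\theta_j$. The ends of the $j$-th side have coordinates
$$
t_j^{\pm}=\frac{p_{j\pm1}-p_j\cos(\theta_{j\pm1}-\theta_j)}{\sin(\theta_{j\pm1}-\theta_j)} .
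$$
The area, counted with multiplicities, is
\begin{equation} \label{S}
S=\frac12\sum_{j=1}^n p_j(t_j^+-t_j^-)=\sum_{j=1}^n\left(p_jp_{j+1}\tan\frac{\delta_j}2-\frac12(p_{j+1}-p_j)^2\cot\delta_j\right),
\end{equation}
and differentiation gives
\begin{equation} \label{dS}
dS=\sum_{j=1}^n(t_j^+-t_j^-)\left(dp_j-\frac{t_j^++t_j^-}2\,d\theta_j\right).
\end{equation}
Hence the critical points of $S$ are the periodic orbits.

Write $\theta_j=x+j\omega+u_j$ with $\sum u_j=0$. For $p=1$, the Hessian of $S$ at $u=0$ is a positive multiple of $\sum(u_{j+1}-u_j)^2$. Thus, for each $x$, there is a unique small critical point of $S$ with respect to $u$. By uniqueness, $u_j=u_r(x+j\omega)$ for one function $u_r$. Denote by $A_r(x)$ the area of this polygon divided by $2n\tan\pi r$, and by $\ell_r(x)$ the length of its side number 0 divided by $2\tan\pi r$. The function $A_r$ has period $2\pi/n$. Let $\langle f\rangle$ be the mean of $f(x+j\omega)$ over $j$. This reduction is standard for twist maps, cf.\ \cite{RR}.

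\begin{lemma} \label{const}
A table sufficiently close to the unit circle has an $r$-curve if and only if $A_r$ is constant.
\end{lemma}

\proof At the constrained critical point all the derivatives $\partial S/\partial\theta_j$ are equal, and their sum is proportional to $A_r'(x)$. If $A_r$ is constant, all our polygons are orbits. Since $x+u_r(x)$ is a diffeomorphism, their vertices trace an $r$-curve.

Conversely, the equation $t_j^++t_j^-=2p'(\theta_j)$ gives $\tan(\delta_j/2)=(1+o(1))\tan(\delta_{j-1}/2)+o(1)$ as $p\to1$. So every $n$-periodic orbit with $k$ turns has all $\delta_j$ close to $\omega$, and is one of our polygons. An $r$-curve meets every tangent half-line, hence $A_r'\equiv0$.
\proofend

Linearizing the orbit equation for $p=1+h$, where $h$ is a multiple of $e^{iax}$ and $n\nmid a$, one finds
\begin{equation} \label{lin}
iu_r=\left(a\,\frac{\cos^2\pi r}{\sin^2\pi ar}-\cot\pi r\,\cot\pi ar\right)h+\dots
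\end{equation}

The construction makes sense for complex $x$, and it uses $p$ only near the points $\theta_j$.

\begin{lemma} \label{var}
Let $(\theta_j)$ be a complex constrained critical point with small $u_j$. Let $p$ and $g$ be holomorphic in the discs of radius $s\leq1$ about the $\theta_j$, with $p$ close to $1$ in $C^2$ and $\|g\|_{C^2}\leq\beta$, where $\beta/s$ is small. When $p$ is replaced by $p+g$, the values $u_r,\ell_r$ change by $O(\beta)$, and $A_r$ changes by
$$
\langle\,\ell_r(x)\,g(x+u_r(x))\,\rangle+O(\beta^2).
$$
The constants depend on $r$ only.
\end{lemma}

\proof The Hessian in $u$ stays close to a fixed invertible matrix, and the gradient changes by $O(\beta)$. By the contraction principle, the critical point moves by $O(\beta)$, and this motion contributes $O(\beta^2)$ to $S$. The change of $S$ at the old point is given by (\ref{dS}).
\proofend

\section{Formal tables and reduction modulo a prime} \label{formal}

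In Sections \ref{formal} and \ref{linear}, the set $R$ satisfies (\ref{hyp}) and $d\geq2$. Let $L$ be the least common multiple of the periods, and let $N\equiv1\pmod L$. Put $z=\eps e^{iNx}$. The shift of $x$ by $\omega$ multiplies $z$ by $\lambda=e^{2\pi ir}$.

As in the semi-standard map of \cite{GP}, we first keep the positive harmonics only:
$$
p=1+V(z),\qquad V=v_1z+v_2z^2+\dots,\qquad v_m\in\C.
$$
Then $u_r,\ell_r,A_r$ are power series in $z$, convergent if $V$ is. The map $x\mapsto x+u_r$ becomes $\Phi_r(z)=ze^{iNu_r}$. We denote the coefficient of $z^M$ in $f$ by $[z^M]f$, and set $A_{r,M}=[z^M]A_r$ for positive multiples $M$ of $n_r$.

The series $u_r$ is determined by two conditions: it contains no powers of $z^{n_r}$, and $\partial S/\partial\theta_0$ contains only such powers. In the resulting recursion, $[z^j]u_r$ enters with a non-zero multiple of $\sin^2\pi jr$, which does not depend on $N$. Hence the coefficients of $z^j$ in $u_r,\ell_r,A_r$ are polynomials in $N,v_1,\dots,v_j$ with algebraic coefficients. They are homogeneous of weight $j$ if $v_m$ has weight $m$. By Lemma \ref{var},
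\begin{equation} \label{jac}
\frac{\partial A_{r,M}}{\partial v_m}=[z^M]\,\ell_r\Phi_r^m=[z^{M-m}]\,\ell_re^{imNu_r}.
\end{equation}
This is a polynomial identity in $N$, and we may put $N=0$ in all these polynomials. Set $\gamma_r=\cot^2\pi r$ and
$$
f_r(X)=\sqrt{1-\gamma_r(2X+X^2)},\qquad \alpha_r(X)=\arccos((1+X)\cos\pi r).
$$

\begin{lemma} \label{zero}
Let $N=0$. If $[z^M]\alpha_r(V)=0$ for all positive multiples $M\leq J$ of $n_r$, then, modulo $z^{J+1}$, one has $\ell_r=f_r(V)$ and $2A_r=\langle(1+V)f_r(V)\rangle$.
\end{lemma}

\proof For $N=0$, the numbers $p_j$ do not depend on $u$, and $p'=0$. Let $\alpha=\alpha_r(V)$. By assumption, the equation $\omega+u(\lambda z)-u(z)=\alpha(z)+\alpha(\lambda z)$ has a solution modulo $z^{J+1}$ without powers of $z^{n_r}$. It gives $t_0^\pm=\pm\sin\alpha/\cos\pi r$, that is, the polygon is inscribed in a circle about the origin. By (\ref{dS}) it is critical, and the formulas follow from (\ref{S}).
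\proofend

The numbers $\gamma_r$ are distinct and non-zero, all Taylor coefficients of $\sqrt{1-y}$ are non-zero, and $1/f_r=f_r-2\gamma_r\,\partial f_r/\partial\gamma_r$. The ordinary and the confluent Vandermonde determinants therefore give the following fact.

\medskip
\noindent$(*)$ {\it The span of any $k$ of the functions $f_r$ has a basis $X^i+O(X^{i+1})$, $0\leq i<k$. The span of these functions and their reciprocals has such a basis with $0\leq i<2k$.}
\medskip

This leads to a problem about the powers of $V$. Let $V$ be a polynomial of degree at most $L$ with $V(0)=0$, and fix integers $D_1,\dots,D_L\geq0$. The principal parts of
$$
z^{-M}V^i,\qquad 1\leq M\leq L,\quad 0\leq i<D_M,
$$
are called {\it rows}; $M$ is the {\it exponent} of the row. We order the rows lexicographically by $(M,i)$. A row acts on a variation $\delta V$ by taking the constant term of the product, and so it is the differential of $[z^M]V^{i+1}/(i+1)$.

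The {\it pivot} of a row is the least pole order, possibly 0, obtainable by adding to it a combination of the preceding rows. For an initial segment of the rows, the non-zero pivots are distinct, and they are exactly the pole orders of the non-zero elements of the span. If $s\in[1,L]$ is not one of them, then, solving a triangular system, one finds a variation $\delta V=z^s+\dots$ annihilated by these rows.

The next lemma is proved by differentiating with respect to parameters, a device familiar from \cite{EKL}.

\begin{lemma} \label{pivot}
Let $Y$ be a complex manifold of polynomials $V$ and let $0\leq\beta<1$. Assume that, at every point and for every $t\leq L$, all but at most $\beta t$ of the numbers $s=1,\dots,t$ admit a tangent vector $z^s+\dots$ Then the following holds on a dense open subset of $Y$. If a row has exponent $M$ and pivot $q$, and $P$ is the set of pivots of this row and the preceding ones, then
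$$
|P\cap(t,M]|\geq(1-\beta)(M-t),\qquad t=q,\dots,M.
$$
\end{lemma}

\proof On a dense open set all the ranks and pole orders involved are locally constant, and elimination depends holomorphically on the point. So the pivot is the pole order of $F(z,V)$, where $F(z,X)$ is $z^{-M}X^i$ plus a combination of the preceding monomials with holomorphic coefficients. The principal parts of $F_j=(\partial_X^jF)(z,V)$ lie in the span of our rows, and $F_i$ has a pole of order exactly $M$.

Let $q\leq t<M$. Choose $j$ such that $F_j$ has pole order at most $t$ and $F_{j+1}$ has pole order $t'>t$. Then $t'\in P$. Differentiate $F_j$ along a tangent vector $\delta V=z^s+\dots$ The result is $F_{j+1}\delta V$ plus a combination of our rows, and its pole order is at most $t$. Hence $t'-s\in P$ whenever $s<t'-t$. Thus $|P\cap(t,t']|\geq(1-\beta)(t'-t)$. Repeat with $t'$ in place of $t$ until $M$ is reached.
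\proofend

\begin{proposition} \label{regular}
For $N=0$, the system $A_{r,M}=0$, $r\in R$, $M\leq L$, has a solution with $v_1\neq0$ at which the differentials of the equations are independent.
\end{proposition}

\proof Let $d_M$ be the number of $r\in R$ with $n_r\mid M$, that is, the number of equations with exponent $M$.

{\it Case} (a). We split the equations into blocks. Let $b$ be the greatest exponent not yet used, and let $a<b$ be the greatest integer such that exactly $b-a$ equations have exponents in $(a,b]$. Such an $a$ exists, and $a\geq b-d\geq d-1$. Indeed, the number of equations minus $b-a$ is non-negative for $a=b-1$, drops by at most one when $a$ decreases by one, and is non-positive for $a=b-d$, since $n_r\geq d$. By the choice of $a$, at most $M-a$ equations have exponents in $(a,M]$ for $a<M\leq b$.

Consider the square matrix (\ref{jac}) with $M,m\in(a,b]$. Since $M-m<d<n_r$, Lemma \ref{zero} shows that its entries are $[z^{M-m}]f_r(V)$. They depend on $v_1,\dots,v_{d-1}$ only. We claim that its determinant is not identically zero. Replace $V$ by $\eta V$, use $(*)$, and let $\eta\to0$. It then suffices to consider the rows $z^{-M}V^i$, with $D_M=d_M$ in the block and $D_M=0$ outside, and to show that all their pivots exceed $a$ for some $V$. Apply Lemma \ref{pivot} to the space of all $V$, with $\beta=0$. If a row with exponent $M$ had pivot at most $a$, then all $M-a$ integers in $(a,M]$ would be pivots of preceding rows. There are fewer than $M-a$ such rows, and the claim follows.

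Choose $v_1\neq0,v_2,\dots,v_{d-1}$ so that all the block determinants are non-zero. The equations of a block are then affine and non-degenerate in the unknowns $v_m$, $a<m\leq b$. We solve them block by block, in increasing order.

{\it Case} (b). Take $D_M=2d_M$. At most $M/3$ rows have exponents not exceeding $M$. We first solve the system
\begin{equation} \label{mono}
[z^M]V^{i+1}=0,\qquad M\leq L,\quad 0\leq i<D_M.
\end{equation}
Call $V$ {\it good} if $v_1\neq0$, every row with exponent $M$ has pivot greater than $M/2$, and, for every $t$, at most $t/3$ pivots lie in $[1,t]$.

Suppose that $Y\subset\{v_1\neq0\}$ satisfies the hypothesis of Lemma \ref{pivot} with $\beta=1/3$. Then its generic point is good. Indeed, in the notation of the lemma,
$$
|P\cap[1,t]|\leq\frac M3-\frac23(M-t)=\frac{2t-M}3\leq\frac t3,\qquad q\leq t\leq M.
$$
For $t<q$ the count is not affected by the last row, so the bound $t/3$ follows by induction on the rows. Taking $t=q$ we get first $q>0$, and then $2q-M\geq3$.

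Suppose that a good $V$ satisfies the first $k$ equations (\ref{mono}); for $k=0$, such a $V$ has just been found. Let the next row have exponent $M$ and pivot $q$. Choose $\delta V=z^q+\dots$ annihilated by the first $k$ rows. The next row does not annihilate it. Since $2q>M$, the first $k+1$ equations are affine on the line $V+\C\,\delta V$, so they all hold at some point of this line. Along the line, $v_1$ is constant, and a row with exponent $M'\leq M$ changes only in terms of pole order at most $M'-q<M'/2$. Hence the first $k+1$ pivots do not change.

Near the new point these equations therefore define a manifold $Y$. The number of their pivots exceeding $t$ is the rank of a matrix, so it does not drop nearby. Thus $Y$ satisfies the hypothesis of Lemma \ref{pivot} with $\beta=1/3$ and contains a good point. By induction, (\ref{mono}) has a good solution, and its rows are independent.

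One has $\alpha_r'=-\cot\pi r/f_r$ and $((1+X)f_r)'=2f_r-(1+\gamma_r)/f_r$. By $(*)$, the span of the functions $\alpha_r$ and $(1+X)f_r$ with $n_r\mid M$ has, modulo constants, a basis $F_{M,i}=X^{i+1}+\dots$, $0\leq i<D_M$. The system $\eta^{-i-1}[z^M]F_{M,i}(\eta V)=0$ turns into (\ref{mono}) at $\eta=0$. So, for small $\eta\neq0$, it has a solution with $v_1\neq0$ and independent differentials. At the point $\eta V$, Lemma \ref{zero} applies with $J=L$ and gives $A_{r,M}=0$. Independence means that the principal parts of all $z^{-M}f_r^{\pm1}(\eta V)$ with $n_r\mid M$ are independent. By (\ref{jac}), the differentials of the $A_{r,M}$ are among them.
\proofend

We now pass from $N=0$ to an actual order of symmetry. The point is that the unbounded index $m$ enters the last expression in (\ref{jac}) through $M-m$ and $mN$ only.

\begin{proposition} \label{series}
There exist a prime $N\equiv1\pmod L$ and a formal series $V=z+v_2z^2+\dots$ such that all $A_{r,M}$ vanish and, for each $Q=0,L,2L,\dots$, the matrix (\ref{jac}) with
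$$
r\in R,\qquad Q<M\leq Q+L,\qquad Q+2\leq m\leq Q+L
$$
has independent rows.
\end{proposition}

\proof By the Nullstellensatz, the solution in Proposition \ref{regular} can be taken algebraic. By homogeneity, $\sum_m mv_m\,\partial A_{r,M}/\partial v_m=0$ at it. So the Jacobi matrix has a non-zero maximal minor $\Delta$ that avoids the column $m=1$.

Let $K\subset\C$ be a number field containing $i$, this solution, and the coefficients of all our polynomials up to weight $L$. By Dirichlet's theorem, there is a prime $N\equiv1\pmod L$ so large that, in a completion of $K$ above $N$, all these numbers are integral and $v_1,\Delta,L!$ are units. The system $A_{r,M}=0$, $M\leq L$, for this value of $N$ is congruent modulo $N$ to the system for the value 0. Keep the variables outside the minor fixed. Hensel's lemma gives a solution congruent to the old one. It is a non-degenerate zero of a square system over $K$, hence it is algebraic.

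By (\ref{jac}), the minor obtained by shifting all $M$ and $m$ by $Q$ depends on $v_1,\dots,v_{L-1}$ only and is congruent to $\Delta$. So it is non-zero for every $Q$. Embed the field generated by the new solution in $\C$ over $K$. For $Q=L,2L,\dots$, the equations with $Q<M\leq Q+L$ are affine in $v_{Q+1},\dots,v_{Q+L}$ and have full rank, so they can be solved successively. Finally, rescale $z$ to make $v_1=1$.
\proofend

\section{The linearized equations} \label{linear}

Fix $N$ as in Proposition \ref{series}, and set $\Lambda=3L$, $J=2\Lambda+20$. From now on, $V$ is the series of that proposition truncated at degree $J$. Let $\Phi_r^0,\ell_r^0$ be the corresponding holomorphic germs. By (\ref{lin}),
$$
\Phi_r^0=z\exp(\kappa_rz+O(z^2)),\qquad \ell_r^0=1+O(z),\qquad \kappa_r=N(N-1)\gamma_r .
$$
The numbers $\kappa_r$ are real and distinct. Let $\cM_r$ be the set of positive multiples of $n_r$.

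We add an auxiliary index $r=0$, which will carry the functional parameter. Choose $\kappa_0$ between the least and the greatest $\kappa_r$ and different from all of them, and set
$$
\Phi_0^0=ze^{\kappa_0z},\quad \ell_0^0=1,\quad n_0=\Lambda,\quad \cM_0=\{2L+1,\ 5L+1,\ 8L+1,\dots\}.
$$
In this section $r$ runs over $R\cup\{0\}$. The operator $\Pi_r$ keeps the terms of a Laurent series with exponents in $\cM_r$. Let $m_r=\min\cM_r\leq n_r$. Let $\nu_r=1$ for the two extreme values of $\kappa_r$, and $\nu_r=2$ otherwise. Then
\begin{equation} \label{count}
\sum_r\frac{\nu_r}{m_r}<1 .
\end{equation}
In case (a), the sum is at most $(2d-2)/(2d-1)+2/(2L+1)$, and $L\geq 2d-1$. In case (b), it is at most $1/3+2/(2L+1)$.

The next lemma treats the limit of high harmonics. Its count of sign changes is the one behind the Atkinson--Sharma theorem on Birkhoff interpolation \cite{AS}; see \cite{GK} for an application to the independence of shifted powers.

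\begin{lemma} \label{model}
Let $e_r(t)$ be entire functions with exponents in $\cM_r$. There is an entire function $b$ with $b(0)=0$ such that $\Pi_r(e^{\kappa_rt}b(t))=e_r(t)$ for all $r$.
\end{lemma}

\proof The map $b\mapsto(e_r)$ is a homomorphism of free modules over the ring of entire functions of $\tau=t^\Lambda$; the bases consist of monomials with exponents in $[1,\Lambda]$. Finitely many entire functions without common zeros generate the unit ideal \cite{He}. Applying this to the maximal minors, we see that it suffices to prove that the rows of the matrix are independent for every $\tau\in\C$.

Suppose that $c_{r,M}$, $M\in\cM_r\cap[1,\Lambda]$, are the coefficients of a relation between the rows. We may assume that their real parts are not all zero. Set $c_{r,M+\Lambda}=\tau c_{r,M}$ and
$$
y_r(x)=\sum_{M\in\cM_r}c_{r,M}\frac{(x+\kappa_r)^{M-1}}{(M-1)!} .
$$
Then $y_r^{(\Lambda)}=\tau y_r$. The relation, applied to $b=t^m$, says that $\sum_ry_r^{(m-1)}(0)=0$ for $m=1,\dots,\Lambda$. Hence $\sum_ry_r\equiv0$. For real $x$, put
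$$
y(x)=\sum_{r:\ -\kappa_r<x}{\rm Re}\ y_r(x).
$$
This function is not identically zero, and it vanishes outside the interval spanned by the knots $-\kappa_r$. Its piecewise derivative $y^{(m)}$ is continuous at $-\kappa_r$ unless $m+1\in\cM_r$.

Let $Z_m$ be the greatest length of an increasing sequence of points, other than knots, at which $y^{(m)}$ takes non-zero values of alternating signs. The pieces of all $y^{(m)}$ satisfy the same equation $(\partial^\Lambda-\tau)(\partial^\Lambda-\bar\tau)y=0$. Its non-zero solutions have a uniformly bounded number of zeros on a fixed interval. So the sequence $Z_m$ is bounded.

On the other hand, let $Z_m\geq1$. Since $y^{(m)}$ has compact support, it has increments of alternating signs on $Z_m+1$ consecutive intervals. In each of them, choose either a point where $y^{(m+1)}$ has the sign of the increment, or a knot where the jump has this sign. Now delete the knots from this sequence, keeping it alternating. An interior knot costs at most two terms. An extreme knot is the first or the last term, and costs one. Therefore
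$$
Z_m\geq1+m-\sum_r\nu_r\,|\cM_r\cap[1,m]|\geq1+m\Big(1-\sum_r\frac{\nu_r}{m_r}\Big)
$$
by induction. By (\ref{count}), this tends to infinity, a contradiction.
\proofend

Inequality (\ref{count}) has a second use. Divide $[0,\pi]$ into consecutive intervals of lengths greater than $\pi\nu_r/n_r$, in the order of decreasing $\kappa_r$. Choose constants $c_r$ so that the functions $c_r+\kappa_r\cos\vartheta$ for adjacent intervals agree at the common end. Then each of these functions is strictly the greatest inside its interval and inside the mirror image of it; for the two extreme indices, these join into one arc. So there are closed arcs $I_r$ of length exactly $2\pi/n_r$ such that
\begin{equation} \label{arcs}
c_r+\kappa_r\cos\vartheta>c_{r'}+\kappa_{r'}\cos\vartheta\qquad\mbox{for}\ \vartheta\in I_r,\ r'\neq r .
\end{equation}

Let $\rho$ be small, $0<\eps\leq\rho^\Lambda$ and $0\leq s\leq\rho^2$. The constants $c,C>0$ below do not depend on these three numbers. Put $\rho_r=\rho\exp(c_r\rho+s)$, and regard $I_r$ as an arc of the circle $|z|=\rho_r$. Let $H_r$ be the space of power series with exponents in $\cM_r$ and finite norm $(\sum|e_M|^2\rho_r^{2M})^{1/2}$, and let $H=\bigoplus H_r$.

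Let $\Phi_r,\ell_r$ be holomorphic near the ring $\rho/2\leq|z|\leq\rho_r$, and assume that on this ring
\begin{equation} \label{close}
\|\Phi_r-\Phi_r^0\|_{C^2}+\|\ell_r-\ell_r^0\|_{C^2}\leq\rho^{\Lambda+4}.
\end{equation}
Then $\Phi_r'=1+O(\rho)$, and $\Phi_r$ is bi-Lipschitz on the ring. Set $\Gamma=\bigcup\Phi_r(I_r)$. Let $U$ be the disc $|\zeta|<\rho+C_0\rho^2$, where $C_0$ is so large that the images of the rings are at distance at least $\rho^2$ from $\partial U$. Write $g^*(z)=\overline{g(\eps^2/\bar z)}$, and define
$$
\cL g=\big(\Pi_r\left[\ell_r\cdot(g+g^*)\circ\Phi_r\right]\big)_r .
$$

For $w\in I_r$, and $z$ in the ring of an index $r'\neq r$, one has
\begin{equation} \label{sep}
|\Phi_r(w)-\Phi_{r'}(z)|\geq c\rho\,(\rho+|\arg(w/z)|).
\end{equation}
Indeed, $\log\Phi_r(w)=\log w+\kappa_rw+O(\rho^2)$. If $|\log(w/z)|$ exceeds a large multiple of $\rho$, then (\ref{sep}) is clear. Otherwise $z=w+O(\rho^2)$, and (\ref{arcs}) gives $\log|\Phi_r(w)/\Phi_{r'}(z)|\geq c\rho$.

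\begin{proposition} \label{inverse}
If $\rho$ is small enough then, for every $e\in H$, there is a function $g$, holomorphic in $U\setminus\Gamma$, such that
$$
\cL g=e,\qquad |g(\zeta)|\leq\frac{C\rho^{-\Lambda}\|e\|}{{\rm dist}(\zeta,\Gamma)} .
$$
It depends continuously on $e$ and on the $\Phi_r,\ell_r$.
\end{proposition}

\proof We construct an approximate inverse for high harmonics, then one for low harmonics, and combine them.

{\it High harmonics.} Set $\cP_1e=\sum_rg_r$, where
$$
g_r(\zeta)=\frac{n_r}{2\pi i}\int_{I_r}\frac{e_r(w)}{\ell_r(w)}\,\frac{\Phi_r'(w)\,dw}{\Phi_r(w)-\zeta} .
$$
Since $\ell_r'$ and $\Phi_r''$ are bounded,
$$
\frac{\ell_r(z)}{\ell_r(w)}\,\frac{\Phi_r'(w)}{\Phi_r(w)-\Phi_r(z)}=\frac1{w-z}+O(1).
$$
For $M\in\cM_r$, the function $e_r(w)w^{-M}$ is invariant under the rotation through $2\pi/n_r$, so its mean over $I_r$ is $[z^M]e_r$. The arc has length $O(\rho)$. Hence $\Pi_r(\ell_r\cdot g_r\circ\Phi_r)=e_r+O(\rho\|e\|)$.

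For $r'\neq r$, by (\ref{sep}), the function $\ell_{r'}\cdot g_r\circ\Phi_{r'}$ on the circle $|z|=\rho_{r'}$ and its angular derivative are bounded by the convolutions of $|e_r|$ with $C(\rho+|\vartheta|)^{-1}$ and $C(\rho+|\vartheta|)^{-2}$. Their $L^2$-norms are thus at most $C\log(1/\rho)\|e\|$ and $C\|e\|/\rho$. So the harmonics above $B/\rho$ have norm at most $C\|e\|/B$.

On the rings, $g_r^*\circ\Phi_{r'}$ differs by $O(\eps^2\rho^{-2}\|e\|)$ from a constant of size $O(\|e\|)$. Since $\ell_{r'}=1+O(\rho)$ and $\Pi_{r'}$ kills constants, its contribution is $O(\rho\|e\|)$. Fixing a large $B$, we obtain
$$
\cL\cP_1={\rm Id}+E+K,\qquad \|E\|\leq1/4,\qquad \|K\|\leq C\log(1/\rho),
$$
where the image of $K$ contains only exponents $M\leq B/\rho$.

{\it Low harmonics.} Let $\cL^0g=(\Pi_r(\ell_r^0\cdot g\circ\Phi_r^0))_r$. Given $r$ and $M\in\cM_r$ with $M\leq B/\rho$, we claim that there is an entire function $g$ with $g(0)=0$ such that
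\begin{equation} \label{low}
\sup_U|g|\leq C\rho^{M-\Lambda},\qquad \|(\cL^0g)_{r'}-\delta_{rr'}z^M\|\leq C\rho^{M+1}\quad\mbox{for all}\ r'.
\end{equation}
Write $M=Q+\mu$, where $\Lambda\mid Q$ and $1\leq\mu\leq\Lambda$. Suppose first that $Q$ is large. Put $t=Qz$, so that $|t|\leq2B$ on $U$, and try $g=z^QQ^{-\mu}b(t)$. For a fixed entire $b$ with $b(0)=0$,
$$
\ell_{r'}^0\cdot g\circ\Phi_{r'}^0=z^QQ^{-\mu}\left(e^{\kappa_{r'}t}b(t)+O(1/Q)\right)
$$
uniformly for $|t|\leq3B$. Lemma \ref{model} provides finitely many functions $b_{r,\mu}$ with $\Pi_{r'}(e^{\kappa_{r'}t}b_{r,\mu})=\delta_{rr'}t^\mu$. If $Q\geq Q_0$, a large constant, we can add to $b_{r,\mu}$ a combination of these functions, with coefficients $O(1/Q)$, that removes the errors in degrees at most $\Lambda$ in $t$. The remaining error on the circle $|z|=\rho_{r'}$ is at most
$$
C\rho^QQ^{-\mu}(Q\rho)^{\Lambda+1}Q^{-1}=C\rho^{M+1}(Q\rho)^{\Lambda-\mu}\leq C'\rho^{M+1}.
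$$
Also $|g|\leq C\rho^Q$ on $U$. This proves (\ref{low}) for $Q\geq Q_0$.

Finitely many $M$ remain. By (\ref{jac}), the matrix of $\cL^0$ in the monomial basis is block triangular, with blocks of $L$ consecutive exponents. The diagonal blocks are surjective by Proposition \ref{series}: the extra row with $r=0$, when present, involves only the first column of the block, which the other rows do not need. So there is a polynomial $g=O(z^{Q+1})$ with $(\cL^0g)_{r'}=\delta_{rr'}z^M+O(z^{M+1})$, and it satisfies (\ref{low}).

Extend $z^M\mapsto g$ to a linear map $\cP_2$ on the low harmonics. There are $O(1/\rho)$ of them, and $\rho_r^M$ is comparable to $\rho^M$. By (\ref{low}) and the Cauchy--Schwarz inequality,
$$
\sup_U|\cP_2e|\leq C\rho^{-\Lambda-1/2}\|e\|,\qquad \|\cL^0\cP_2e-e\|\leq C\rho^{1/2}\|e\| .
$$
The second estimate holds for $\cL$ as well. Indeed, the change of $\Phi_r^0,\ell_r^0$ to $\Phi_r,\ell_r$ costs $O(\rho\|e\|)$ by (\ref{close}) and the Cauchy estimate, and so does the term $g^*$, by the Schwarz lemma.

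Finally, let $\cP=\cP_1-\cP_2K$. Then $\|\cL\cP-{\rm Id}\|\leq1/4+C\rho^{1/2}\log(1/\rho)\leq1/2$, and $g=\cP(\cL\cP)^{-1}e$ is the desired function. All the kernels and error terms above depend continuously on $\Phi_r,\ell_r$ in $C^2$, and hence so does $g$.
\proofend

\section{Outer billiards with many invariant curves of periodic points} \label{tables}

We are ready to prove the main result.

\begin{theorem} \label{main}
Let $R\subset(0,1/2)$ be a set of $d$ rational numbers. Assume that either $n_r\geq2d-1$ for all $r\in R$, or $\sum_{r\in R}1/n_r\leq1/6$. Then, for every $\delta>0$, there is a continuous injective family of non-elliptic outer billiard tables, parameterized by a ball in an infinite-dimensional Hilbert space, each of which has an $r$-curve for every $r\in R$. Their support functions are holomorphic and satisfy $|p-1|<\delta$ in the strip $|{\rm Im}\,\theta|<1/\delta$.

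If $d\geq2$ and the assumption holds with $n_r/\gcd(n_r,2)$ in place of $n_r$, then the tables can be chosen centrally symmetric.
\end{theorem}

\proof Every pair satisfies (\ref{hyp}), so we may assume that $d\geq2$. We use Newton's method on shrinking domains, as in KAM theory.

A $2\pi/N$-periodic function is regarded as a function of $z=\eps e^{iNx}$; it is real on the real axis when $f=f^*$. Let $\Omega_r(s)$ be the annulus $\eps^2/\rho_r<|z|<\rho_r$, where $\rho_r=\rho\exp(c_r\rho+s)$. In the variable $x$ it is a horizontal strip. For the auxiliary index, set
$$
\Phi_0=z\exp\left(\kappa_0(z-\eps^2/z)\right),\qquad \ell_0=1,\qquad A_0[p]=p\circ\Phi_0 .
$$
Like the other $\Phi_r$, this map commutes with the reflection $z\mapsto\eps^2/\bar z$.

Start with $p_0=1+V+V^*$. On the annulus $\eps^2/2\rho<|z|<2\rho$, this function is $O(\rho)$-close to 1, together with its derivatives in $x$. So its $u_r,\ell_r,A_r$ are holomorphic for $2\eps^2/3\rho<|z|<3\rho/2$. As $\eps\to0$ with $\rho$ fixed, they converge, for $|z|>\rho/3$, to the germs of Section \ref{linear}, for which $\Pi_rA_r=O(z^{J+1})$ when $r\in R$. Choose $\rho$ small, and then $\eps$ so small that, for $s=\rho^2$, inequality (\ref{close}) holds with half its right hand side and $(\Pi_rA_r[p_0])_{r\in R}$ has norm at most $\rho^J$.

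The parameter is an element $\psi$ of the space $H_0$ for $s=\rho^2$, with $\|\psi\|<\rho^J$. We shall solve the equations
\begin{equation} \label{eqs}
\Pi_rA_r[p]=0\quad(r\in R),\qquad \Pi_0(A_0[p]-A_0[p_0])-\psi=0 .
\end{equation}
Let $s_j=2^{-j}\rho^2$. We construct real functions $p_j$ with the following properties.

(i) The functions $u_r,\ell_r,A_r$ of $p_j$ are holomorphic on $\Omega_r(s_j)$, and $p_j$ is holomorphic on $\bigcup\Phi_r(\Omega_r(s_j))$. On these sets, $p_j$ and $u_r$ differ from their initial values by at most $\rho$ in $C^2$ with respect to $x$, and (\ref{close}) holds for $s<s_j$.

(ii) The left hand side $e_j$ of (\ref{eqs}) has norm at most $2\rho^J100^{-j}$ for $s=s_j$.

Given $p_j$, apply Proposition \ref{inverse}, with $s=7s_j/8$, to solve $\cL g=-e_j$, and set $p_{j+1}=p_j+g+g^*$. By (\ref{sep}) and the bi-Lipschitz property, all the sets $\Phi_r(\Omega_r(3s_j/4))$ are at distance at least $c\rho s_j$ from $\Gamma$. They are symmetric under the reflection. Hence, by the Cauchy estimates, $g+g^*$ and its first two derivatives in $x$ are bounded on them by
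$$
C\rho^{-\Lambda}(\rho s_j)^{-1}s_j^{-2}\|e_j\|\leq\beta_j:=C'\rho^{\Lambda+13}10^{-j}.
$$
This is much smaller than $s_j$. So Lemma \ref{var} applies, with discs of radius $cs_j$, at every point of $\Omega_r(5s_j/8)$. There $u_r$ and $\ell_r$ change by $O(\beta_j)$. On $\Omega_r(s_{j+1})$, the norms in (i) then change by at most
$$
C\beta_j(\rho s_j)^{-2}\leq C'\rho^{\Lambda+7}(2/5)^j .
$$
The sum of these numbers over $j$ is less than $\rho^{\Lambda+4}/2$, so (i) persists. The linear term in Lemma \ref{var} cancels $e_j$, and therefore
$$
\|e_{j+1}\|\leq C\beta_j^2\leq C'\rho^{J+6}100^{-j}.
$$
This gives (ii) for small $\rho$.

The functions $p_j$ converge on the annulus $2\eps^2/\rho\leq|z|\leq\rho/2$, uniformly in $\psi$, to a solution $p$ of (\ref{eqs}). For $r\in R$, the function $A_r[p]$ is real, contains only powers of $z^{n_r}$, and has no positive powers. So it is constant, and the $r$-curve exists by Lemma \ref{const}.

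On this annulus $p=1+O(\rho)$, and the corresponding strip is as wide as we please when $\eps$ is small. In particular $p+p''>0$ on the real axis, so $p$ is a support function. On the circle $|z|=\rho/2$ one has $p=1+z+O(\rho^2)$, so $p$ is not constant. Having a rotational symmetry of order $N\geq3$ about the origin, the table is not an ellipse. Every step is continuous in $\psi$, and the last equation (\ref{eqs}) recovers $\psi$ from $p$. So the family is continuous and injective.

It remains to describe the changes in the centrally symmetric case. Starting from Section \ref{formal}, replace $n_r$ by $n_r/\gcd(n_r,2)$, and take $N=2N'$ with $N'\equiv1\pmod L$ a large prime. The shift by $\omega$ multiplies $z$ by $\lambda=e^{4\pi ir}$, whose order is the new $n_r$. The congruences in Proposition \ref{series} are taken modulo $N'$. Formula (\ref{lin}) now gives $\kappa_r=N((N-2)\gamma_r+N+2)/4$, and these numbers are again real and distinct. The rest is unchanged, and the tables are centrally symmetric because $N$ is even.
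\proofend

\section{Case study: periods 3, 4 and 6} \label{346}

For $R=\{1/3,1/4,1/6\}$, the reciprocals of the numbers $n_r/\gcd(n_r,2)$ add up to $7/6$. For centrally symmetric tables there are now more equations than unknowns, and the conclusion of Theorem \ref{main} fails.

\begin{theorem} \label{rigid}
A centrally symmetric table whose support function is sufficiently $C^{24}$-close to $1$, and which has $r$-curves for $r=1/3,\,1/4$ and $1/6$, is an ellipse.
\end{theorem}

\proof Place the origin at the center and write $p=1+h$; then $h$ has only even harmonics. The outer billiard commutes with linear maps. By the inverse function theorem, a linear map close to the identity removes the harmonics $0,\pm2$ of $h$. Assume that after this $h\neq0$ along a sequence of tables with $\|h\|_{C^{24}}\to0$. Set $\eta=\|h\|_{C^5}$. By interpolation, $\eta\leq C\|h\|_{H^6}\leq C\|h\|_{L^2}^{3/4}\|h\|_{H^{24}}^{1/4}$, and so
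\begin{equation} \label{interp}
\eta^4=o(\|h\|_{L^2}^3).
\end{equation}

Expand $A_r$ in powers of $h$. For $k\leq3$, Taylor's formula shows that the remainder after degree $k$ is $O(\eta^{k+1})$ in $C^2$. Substituting (\ref{lin}) into (\ref{S}), one finds, for $h=\sum h_ae^{iax}$,
$$
2A_r=1+2\langle h\rangle+\langle h\rangle^2+\sum_{n_r\mid a+b,\ n_r\nmid a}q_r(a,b)\,h_ah_b\,e^{i(a+b)x}+\dots,
$$
$$
q_r(a,b)=ab\,\frac{\cos^2\pi r}{\sin^2\pi ar}+(a-b)\cot\pi r\,\cot\pi ar-\cot^2\pi r .
$$
In particular, for $a\equiv2$, $b\equiv-2\pmod 6$,
\begin{equation} \label{qdiff}
q_{1/6}(a,b)-q_{1/3}(a,b)=\frac23(a-2)(b+2).
\end{equation}

We sort the harmonics into classes modulo 12. Let $f$ and $g$ be the parts of $h$ of classes 2 and 4, and set
$$
D=-i\,d/dx,\qquad G=(D-2)f .
$$
By Lemma \ref{const}, our three functions $A_r$ are constant. The linear terms for $r=1/3$ and $1/4$ give $h=f+\bar f+O(\eta^2)$ in $C^2$. Let $c^2$ be the mean of $|G|^2$. Since $h_2=0$, one has $\|f\|_{L^2}\leq Cc$. Then (\ref{interp}) implies that $\|h\|_{L^2}\leq Cc$, and that
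$$
c>0,\qquad \eta^3=o(c^2),\qquad \eta^4=o(c^3).
$$

Class 4 of $A_{1/4}$ and, by (\ref{qdiff}), class 0 of $A_{1/6}-A_{1/3}$ give
\begin{equation} \label{second}
g=\frac12f^2-\frac14(Df)^2+O(\eta^3),\qquad |G|^2=c^2+O(\eta^3),
\end{equation}
both in $C^1$.

Next consider class 6. The cubic term of a critical value is the cubic term of the function at the first order critical point. So we substitute into (\ref{S}) the function $u=-iw$ given by (\ref{lin}) for $h=f$, that is, $w=G+f$ for $r=1/6$ and $w=G/3+f$ for $r=1/3$, along with $p(x+u)=1+f+wDf+w^2D^2f/2+\dots$ The shift by $\omega$ multiplies a term of degree $k$ by $e^{2ik\omega}$. The terms of $2A_r$ cubic in $f$ are then, for $r=1/6$,
$$
w^2(D^2f+2Df-f-w)-4fw(Df-f)=(G+f)^2(DG+3G+2f),
$$
and, for $r=1/3$,
$$
w^2(D^2f-2Df-3f+5w)=\left(\frac G3+f\right)^2\left(DG+\frac53G+2f\right).
$$
By (\ref{qdiff}) and (\ref{second}), the products of $f$ and $g$ contribute to $2(A_{1/6}-A_{1/3})$ the term
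$$
\frac43G(D+2)g=-\frac23(G^2+2fG)DG-2G^3-\frac{20}3fG^2-4f^2G+O(\eta^4).
$$
Add to this the first cubic term and subtract the second. Everything containing $f$ cancels, and what remains is
$$
\frac29G^2DG+\frac{22}{27}G^3=\frac2{27}(D+11)G^3 .
$$
The linear terms of class 6 in $A_{1/6}$ and $A_{1/3}$ coincide. Up to $O(\eta^4)$, the only other terms of this class are the complex conjugates of the above. Hence
\begin{equation} \label{third}
{\rm Re}\,(D+11)G^3=o(c^3).
\end{equation}

By (\ref{second}), $G^3=c^3\varrho\,e^{i\varphi}$ with $\varrho\to1$ in $C^1$. Since $G(x+\pi/6)=e^{i\pi/3}G(x)$, the increment $\Delta\varphi$ of $\varphi$ over $[0,\pi/6]$ belongs to $\pi+6\pi\Z$. Equation (\ref{third}) becomes $(\varphi'+11)\cos\varphi=o(1)$. Multiply by $\cos\varphi$ and integrate:
$$
\Delta\varphi=-22\int_0^{\pi/6}\cos^2\varphi\,dx+o(1).
$$
Thus $\Delta\varphi$ is within $o(1)$ of the interval $[-11\pi/3,0]$, which lies strictly between $-5\pi$ and $\pi$. This contradiction shows that $h=0$, so the original table is an ellipse.
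\proofend

\end{document}
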